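\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact Bounds on Quantum-Critical Spin Correlations in Two-Dimensional Antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact upper and lower bounds on the equal-time structure factor of a two-dimensional antiferromagnet in the scaling region of its N\'eel--paramagnet transition. The bounds involve only the static susceptibility, hold at finite $N$ in the $O(N)$ non-linear sigma model, and are attained at $N=\infty$. In particular, the universal ratios $W=S/T\chi$ and $m=c/T\xi$ obey $W\ge (m/2)\coth(m/2)$. The single-pole scaling function, used so far as an approximation to the $1/N$ result, is a lower bound at all momenta. The derivation rests on positivity and causality, applied both in real time and with the thermal circle regarded as space. Together with published Monte Carlo data, the bounds give $m\le 0.941(1)$ for $N=3$, below both the $N=\infty$ and the $1/N$ predictions. A reported agreement with the $N=\infty$ value is traced to the definition of the correlation length.
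\end{abstract}
\maketitle

The spin 1/2 Heisenberg antiferromagnet on two coupled square lattices loses its N\'eel order when the ratio of interlayer to intralayer exchange reaches $2.5220(1)$~\cite{WBS}. This model and other dimerized magnets have become the standard test of the theory of quantum criticality in two dimensions. At the critical coupling the temperature $T$ is the only low-energy scale, and suitable ratios of observables tend to universal numbers. One is $m=c/T\xi$, where $\xi$ is the correlation length and $c$ the spin-wave velocity. Another is the ratio $W=S/T\chi$ of the structure factor to the static susceptibility at the N\'eel wavevector~\cite{SGS}. Sandvik, Chubukov and Sachdev~\cite{SCS} found that, to order $1/N$, the structure factor is reproduced within 2\% by a single-pole formula with $m\approx1.04$. They obtained $W\approx1.09$ and $Q\equiv\xi^{-1}/(T\chi_u)^{1/2}\approx2.0$, where $\chi_u$ is the uniform susceptibility, and found agreement with quantum Monte Carlo (QMC) data for the two-layer model.

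These predictions come from the $O(N)$ non-linear sigma model~\cite{CHN,CSY}, which has no small parameter at $N=3$. The thermal bootstrap now gives estimates of its short-distance correlations~\cite{BMMP}. For $N=1$ it has also been used to estimate $m$, although this requires a model for the spectral continuum and does not yield a bound~\cite{Barrat}. Little is known exactly. One always has $W\ge1$. The Falk--Bruch inequality~\cite{FB} bounds $W$ from above by means of the $f$-sum, but that sum diverges in the scaling limit when the anomalous dimension $\eta$ is positive.

Simulations on larger lattices have meanwhile moved away from the $1/N$ numbers~\cite{SSS,TJ,Jiang}. The measured $\chi_uc^2/T=0.33(1)$ is closer to the $N=\infty$ value $0.3425$ than to the corrected value $0.272$. A recent study~\cite{Jiang} reports $W=1.0727(2)$ and $c/T\xi=0.963(6)$, again near the $N=\infty$ values $1.0760$ and $0.9624$. It has therefore been unclear which parts of the $1/N$ description can be trusted at $N=3$.

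In this paper we show that the single-pole formula of Ref.~\onlinecite{SCS} has an exact counterpart at finite $N$: it is a lower bound. More generally, the structure factor is confined between two expressions built from the static susceptibility alone. We then apply these bounds to the published QMC data; no new simulations are reported. For comparison, we also discuss a critical spin chain and the renormalized-classical regime of a single layer.

We begin with the assumptions and the analytical results. We set $\hbar=k_B=c=1$ and measure momenta from the N\'eel wavevector. Let $\chi(k,\omega_n)$ be the susceptibility of one component of the order parameter at the Matsubara frequency $\omega_n=2\pi nT$. It depends only on $|\vec k|$ and $|\omega_n|$, and
\begin{equation}
S(k)=T\sum_n\chi(k,\omega_n),\qquad W=\frac{S(0)}{T\chi(0,0)} .
\end{equation}
As in Refs.~\onlinecite{SCS,CSY}, we take the scaling limit to be a unitary, local, relativistic field theory. We need only the following three of its properties.

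(i) There is the usual spectral representation
\begin{equation}
\chi(k,\omega_n)=\int\frac{d\omega}{\pi}\,\frac{\omega\,\chi''(k,\omega)}{\omega^2+\omega_n^2},
\qquad \frac{\chi''(k,\omega)}{\omega}\ge0 ,
\label{spec}
\end{equation}
and the commutator of the order parameter vanishes outside the light cone. The commutator is proportional to the time derivative of the relaxation function, which at fixed $k_y$ is
\begin{equation}
\Phi(t,x)=\int d\sigma\,e^{ik_xx-i\omega t},\qquad
d\sigma=\frac{dk_x\,d\omega}{2\pi^2}\,\frac{\chi''(k,\omega)}{\omega}.
\end{equation}
Causality thus states that $\Phi(t,x)=\Phi(0,x)$ for $|t|\le|x|$.

(ii) The Euclidean action does not distinguish $x$ from the imaginary time $\tau$. We may therefore regard $x$ as imaginary time and $\tau$ as a spatial circle of length $1/T$. The thermal state then becomes the ground state of the same theory on a cylinder. Its K\"all\'en--Lehmann representation is
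\begin{equation}
\chi(k,\omega_n)=\int\frac{d\rho_n(E)}{k^2+E^2},\qquad d\rho_n=d\rho_{-n}\ge0 .
\label{KL}
\end{equation}
Fields on the cylinder also commute at spacelike separation. At fixed $k_y$, their commutator is proportional to the $t$ derivative of
\begin{equation}
C(t,\tau)=T\sum_ne^{i\omega_n\tau}\int d\rho_n(E)\,
\frac{\cos\big(t\sqrt{k_y^2+E^2}\big)}{k_y^2+E^2},
\label{C}
\end{equation}
so that $C(t,\tau)=C(0,\tau)$ for $|t|\le|\tau|\le1/2T$. This second form of causality is closely related to the relativistic KMS condition of Bros and Buchholz~\cite{BB}. G\'erard and J\"akel~\cite{GJ} used it to prove that condition in a two-dimensional scalar theory.

(iii) The measure $\rho_0$ starts at $E=\xi^{-1}>0$, and $\int_0^\infty dk\,\chi(k,0)$ is finite. The latter holds when $\eta<1$; for $N=3$, $\eta\approx0.04$.

These properties do not require the coupling to be critical, and for $N\ge3$ they apply throughout the scaling region at $T>0$. Write $F(k^2)=1/\chi(k,0)$. Our main result is that (i)--(iii) imply, for all $k$,
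\begin{equation}
T\sum_n\frac{1}{F(k^2)+b(k)\,\omega_n^2}\;\le\;S(k)\;\le\;T\sum_n\frac{1}{F(k^2+\omega_n^2)},
\label{main}
\end{equation}
where
\begin{equation}
b(k)=\frac{F(k^2+q^2)-F(k^2)}{q^2},\qquad q=4T .
\end{equation}
At $k=0$ this reads
\begin{equation}
\frac{\theta}{2}\coth\frac{\theta}{2}\;\le\;W\;\le\;\sum_n\frac{\chi(2\pi|n|T,0)}{\chi(0,0)},
\qquad
\theta^2=\frac{16\,\chi(4T,0)}{\chi(0,0)-\chi(4T,0)} .
\label{Wb}
\end{equation}
Both bounds are attained by a free massive field, and hence at $N=\infty$. The lower one is therefore optimal for given $\chi(0,0)$ and $\theta$. The upper one is optimal for any given $F$, since the generalized free field $\chi=1/F(k^2+\omega_n^2)$ satisfies (i)--(iii). The upper bound is an application of dispersion relations at fixed virtuality, a known tool in thermal field theory~\cite{Leon,Meyer,CJS}. The lower bound is, to our knowledge, new.

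The number $\theta$ is related to the usual correlation lengths as follows. Any function $f(z)=\int d\mu(u)/(z+u)$ with $d\mu\ge0$ obeys $ff''\ge2f'^2$ by the Schwarz inequality, so $1/f$ is concave. In particular $F$ is concave, and $b(k)\le F'(0)$. Define the static second-moment length by $\xi_2^2=F'(0)/F(0)$. Equation (\ref{KL}) gives $\xi_2\le\xi$. Hence $\theta\ge1/T\xi_2\ge m$, and
\begin{equation}
W\ge\frac{m}{2}\coth\frac{m}{2}.
\label{Wm}
\end{equation}
Using also $F(k^2)\le F(0)+k^2F'(0)$ in (\ref{main}), we obtain
\begin{equation}
S(k)\ge\frac{\chi(0,0)}{\xi_2^2}\,\frac{1+2n_k}{2\epsilon_k},\qquad
\epsilon_k=\sqrt{k^2+\xi_2^{-2}},
\label{pole}
\end{equation}
with $n_k=(e^{\epsilon_k/T}-1)^{-1}$. The right-hand side is the scaling function of Ref.~\onlinecite{SCS}, with its mass and amplitude fixed by static data.

We now derive (\ref{main}). It is enough to treat $k=0$. For other $k$ one takes $k_y=k$ and repeats the argument with $E^2+k^2$ in place of $E^2$. Until the end of the derivation we set $T=1$ and $k_y=0$.

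Consider first the upper bound. For $\Omega=|\omega_n|$, let $g_\Omega(x)$ be the Fourier transform of $\chi(k_x,\Omega)$. Then $g_0(x)=\Phi(0,x)$, and for $\Omega>0$
\begin{equation}
g_\Omega(x)=\int d\sigma\,\frac{\omega^2e^{ik_xx}}{\omega^2+\Omega^2}
=\frac{\Omega}{2}\int dt\,e^{-\Omega|t|}\,[\Phi(0,x)-\Phi(t,x)] .
\end{equation}
By (iii), $|\Phi|\le\Phi(0,0)<\infty$. Only $|t|>|x|$ contributes to the last integral, so $|g_\Omega(x)|\le2\Phi(0,0)e^{-\Omega|x|}$. On the other hand, (\ref{KL}) gives $g_\Omega(x)=\int d\rho_n\,e^{-E|x|}/2E$. It follows that
\begin{equation}
E\ge|\omega_n|\quad\text{on the support of }\rho_n ,
\label{thr}
\end{equation}
a known consequence of causality~\cite{CM}.

Next, the function
\begin{equation}
J(\omega)=\frac{\Omega^2}{\omega^2+\Omega^2}\Big[1-\cos\big(x\sqrt{\omega^2+\Omega^2}\big)\Big]
\end{equation}
is entire, square integrable, and of exponential type $|x|$. By the Paley--Wiener theorem it is the Fourier transform of a function supported in $|t|\le|x|$. As $\Phi$ is constant in $t$ there, $\int d\sigma\,J(\omega)e^{ik_xx}=J(0)g_0(x)$. This can be rearranged to
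\begin{equation}
g_0(x)\cos\Omega x-g_\Omega(x)=\int d\sigma\,\frac{\Omega^2}{\omega^2+\Omega^2}\,
e^{ik_xx}\cos\big(x\sqrt{\omega^2+\Omega^2}\big).
\end{equation}
The left-hand side is integrable in $x$, and the right-hand side is the Fourier transform of a positive measure. The integral over $x$ is thus non-negative, which gives $\chi(0,\Omega)\le\chi(\Omega,0)$. Summation over frequencies yields the upper bound. Since $\chi(k,0)$ is decreasing and integrable, we also learn that $S(0)$ is finite. Together with (\ref{thr}) and (iii), this makes all sums and integrals below absolutely convergent.

The lower bound requires (ii). Choose $\ell=2^{-j}$ with $j=0,1,2,\dots$, and keep in (\ref{C}) only the frequencies $\nu$ which are multiples of $2\pi/\ell$. We label $\rho$ by the frequency and write $\chi_\nu=\chi(0,\nu)$. The restriction amounts to averaging $C$ over translations of $\tau$ by multiples of $\ell$. The averaged function is therefore independent of $t$ for $|t|\le d(\tau)$, where $d(\tau)$ is the distance from $\tau$ to the nearest multiple of $\ell$. Its value there is $R(\tau)=\sum_\nu\chi_\nu e^{i\nu\tau}$. Integrating once and twice over $t$, we find in the same region
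\begin{align}
\sum_\nu e^{i\nu\tau}\int\frac{d\rho_\nu}{E^3}\,\sin Et&=t\,R(\tau),\label{one}\\
\sum_\nu e^{i\nu\tau}\int\frac{d\rho_\nu}{E^4}\,(1-\cos Et)&=\frac{t^2}{2}\,R(\tau).\label{two}
\end{align}

Now consider the closed zigzag of light rays $t=d(\tau)$ on the cylinder. No two of its points are timelike separated. The norm of a state created by fields on the zigzag can therefore be expressed through Matsubara data. We use the time derivative of the field at the corners, with alternating signs, and the field integrated along the curve. The corresponding amplitudes are
\begin{equation}
A_\nu=\frac{2iE}{\ell}\Big(1-e^{i(E+\nu)\ell/2}\Big),\qquad
B_\nu=\frac1\ell\int d\tau\,e^{iE|\tau|+i\nu\tau}=\frac{A_\nu}{E^2-\nu^2}.
\end{equation}
Here and below, $\tau$ integrals run from $-\ell/2$ to $\ell/2$. For real $M$, define
\begin{equation}
I_\ell=\sum_\nu\int\frac{d\rho_\nu}{E^4}\,\big|A_\nu-MB_\nu\big|^2 .
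\end{equation}
This combination is chosen to vanish for a free field of mass $\sqrt M$. In general, keeping only the term $\nu=0$ gives
\begin{equation}
I_\ell\ge\frac{8}{\ell^2}\int\frac{d\rho_0}{E^2}\Big(1-\cos\frac{E\ell}{2}\Big)\Big(1-\frac{M}{E^2}\Big)^2 .
\label{Ilow}
\end{equation}

To evaluate $I_\ell$ we expand the square and use the integral form of $B_\nu$. The term $|A_\nu|^2$ involves the averaged $C$ at $(t,\tau)=(0,0)$ and $(\ell/2,\ell/2)$. The cross term involves (\ref{one}) at $(|\tau|,\tau)$ and $(|\tau|-\ell/2,\tau-\ell/2)$. The term $|B_\nu|^2$ involves (\ref{two}) at $(|\tau|-|\tau'|,\tau-\tau')$. All these points lie in the allowed region. With $\mu=\int d\rho_0/E^4$, the result is
\begin{align}
I_\ell={}&\frac{8}{\ell^2}\,[R(0)-R(\ell/2)]-\frac{8M}{\ell^2}\int d\tau\,|\tau|R(\tau)\nonumber\\
&+M^2\Big[\mu-\frac{1}{2\ell^2}\int d\tau\,d\tau'\,(|\tau|-|\tau'|)^2R(\tau-\tau')\Big].
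\end{align}
We insert the Fourier series $|\tau|=\ell/4-(4/\ell)\sum_\nu'e^{i\nu\tau}/\nu^2$, where the prime restricts $\nu$ to odd multiples of $2\pi/\ell$. Since the variance of $|\tau|$ is $\ell^2/48$, we obtain
\begin{equation}
I_\ell=\frac{16}{\ell^2}{\sum_\nu}'\Big(1+\frac{M}{\nu^2}\Big)^2\chi_\nu
-\Big(2M+\frac{M^2\ell^2}{48}\Big)\chi_0+M^2\mu .
\label{Ival}
\end{equation}

Each nonzero Matsubara frequency is an odd multiple of $2\pi/\ell$ for exactly one $\ell$. We therefore multiply (\ref{Ilow}) and (\ref{Ival}) by $3\ell^2/4$ and sum over $j$, using $\sum_j3\ell^2/4=1$ and $\sum_j3\ell^4/4=4/5$. This gives
\begin{equation}
12\sum_{n\ne0}a_n\chi(0,\omega_n)-\Big(2M+\frac{M^2}{60}\Big)\chi_0+M^2\mu
\ge\int\frac{d\rho_0}{E^2}\,D(E)\Big(1-\frac{M}{E^2}\Big)^2,
\label{sum}
\end{equation}
where $a_n=(1+M/\omega_n^2)^2$ and $D(E)=6\sum_{j\ge1}[1-\cos(E/2^j)]$.

The function $D$ satisfies
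\begin{equation}
D(E)\ge\frac{16E^2}{E^2+16}.
\label{D}
\end{equation}
Indeed, $1-\cos z\ge z^2/2-z^4/24$ gives $D\ge E^2-E^4/60$. This implies (\ref{D}) for $E^2\le44$, and so for $E\le2\pi$. For larger $E$ it suffices to show that $D\ge16$. Because $D(2E)\ge D(E)$, we need only consider $2\pi\le E\le4\pi$. There $y=\cos(E/8)$ lies between $0$ and $1/\sqrt2$, and the first three terms of the series give
\begin{equation}
D/6\ge3-y+6y^2-8y^4\ge3-y+2y^2\ge23/8 ,
\end{equation}
which is enough.

We substitute (\ref{D}) in (\ref{sum}) and use the identity
\begin{equation}
\frac{16\,(E^2-M)^2}{E^4(E^2+16)}=\frac{M^2}{E^4}-\frac{2M+M^2/16}{E^2}+\frac{(M+16)^2}{16\,(E^2+16)} .
\end{equation}
The terms containing $\mu$ cancel, and we are left with
\begin{equation}
12\sum_{n\ne0}a_n\chi(0,\omega_n)-\frac{M^2}{60}\,\chi_0\ge\frac{(M+16)^2}{16}\,\chi(4,0)-\frac{M^2}{16}\,\chi_0 .
\end{equation}
Now choose $M=\theta^2$. Then $\chi(4,0)=\chi_0M/(M+16)$, and the right-hand side equals $M\chi_0$. The sums $\sum_{n\ne0}\omega_n^{-2}=1/12$ and $\sum_{n\ne0}\omega_n^{-4}=1/720$ allow us to write the result as
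\begin{equation}
\sum_{n\ne0}a_n\delta_n\ge0,\qquad
\delta_n=\chi(0,\omega_n)-\frac{M\chi_0}{M+\omega_n^2}.
\label{delta}
\end{equation}

It remains to remove the weights $a_n$. By (\ref{spec}), $h=\chi_0/\chi(0,\Omega)-1$ is a non-negative concave function of $\Omega^2$, so $h/\Omega^2$ is non-increasing. Now $\delta_n\ge0$ exactly when $h/\omega_n^2\le1/M$, and (\ref{delta}) shows that this happens for some $n$. Hence there is an $n_*\ge1$ such that $\delta_n<0$ for $0<|n|<n_*$ and $\delta_n\ge0$ for $|n|\ge n_*$. The weights decrease strictly with $|n|$, so $(a_n-a_{n_*})\delta_n\le0$ for every $n\neq0$. Therefore
\begin{equation}
a_{n_*}\sum_{n\ne0}\delta_n\ge\sum_{n\ne0}a_n\delta_n\ge0 .
\end{equation}
This is the lower bound in (\ref{main}) and (\ref{Wb}), and the derivation is complete. Equality forces all $\delta_n$ to vanish. The bound is thus strict when $\eta>0$, because then $\chi(0,\omega_n)\sim|\omega_n|^{-2+\eta}$ at large $n$.

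Causality on the cylinder cannot be dropped from this argument. The damped form $\chi^{-1}=k^2+\xi^{-2}+\omega_n^2+\gamma|\omega_n|$ satisfies (i), (iii) and (\ref{KL}), yet it violates (\ref{Wm}) for every $\gamma>0$.

Two further relations follow from (\ref{KL}) and (\ref{thr}). The real-space correlation function is $G(r)=(T/2\pi)\sum_n\int d\rho_n\,K_0(Er)$, with $K_0$ a Bessel function. Let $G_0(r)$ be its classical ($n=0$) part. As $z^2K_0(z)$ decreases for $z\ge2$, we have
\begin{equation}
0\le G(r)-G_0(r)\le2\pi T^3(W-1)\,\chi(0,0)\,K_0(2\pi Tr),\qquad r\ge\frac{1}{\pi T}.
\label{Gr}
\end{equation}
This confirms at finite $N$ the importance of the classical term in fits to $G(r)$, which was stressed in Ref.~\onlinecite{SCS}. Also, simulations usually define a length $\xi_S$ by $S(k)=S(0)(1-k^2\xi_S^2+\dots)$, so that $S(0)\xi_S^2=T\sum_n\int d\rho_n/E^4$. Separating the term $n=0$ and using (\ref{thr}) in the others, we find
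\begin{equation}
0\le W\xi_S^2-\xi_2^2\le\frac{W-1}{(2\pi T)^2}.
\label{xiS}
\end{equation}

We now turn to the QMC data, and restore $c$. The most precise values of $W$ and $c/T\xi$ for $N=3$ known to us are those of Jiang~\cite{Jiang}. They were obtained for a plaquette model in the same universality class as the two-layer antiferromagnet. Inserting $W=1.0727(2)$ in (\ref{Wm}) gives
\begin{equation}
m\le0.941(1),
\label{mnum}
\end{equation}
with no measurement of either $\xi$ or $c$. The $1/N$ prediction $m=1.04$ would require $W\ge1.088$, and even the $N=\infty$ value would require $W\ge1.076$. The data thus place $m$ below its $N=\infty$ value, whereas the first $1/N$ correction raises it. With $\chi_uc^2/T=0.33(1)$ we also obtain $Q\le1.64(3)$, to be compared with $Q\approx2.0$ in Ref.~\onlinecite{SCS}. The errors are propagated from Ref.~\onlinecite{Jiang}, and our numbers share any systematic error of its extrapolation to $T=0$.

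At first sight (\ref{mnum}) conflicts with the value $0.963(6)$ reported in the same study. However, the length measured there is $\xi_S$. At $N=\infty$ one has $\xi_S^2=\xi^2(1+m/\sinh m)/2$, so the prediction for the measured quantity is $0.998$ rather than $0.962$. The close agreement noted in Ref.~\onlinecite{Jiang} is thus accidental. Equation (\ref{xiS}) converts the measurement into the static length with an uncertainty below $0.1\%$, and gives
\begin{equation}
c/T\xi_2=0.930(6).
\end{equation}
The lower bound then becomes $W\ge1.0710(9)$. It is satisfied, and lies only $0.2\%$ below the measured value. The single-pole relation between $W$ and the static correlation length is therefore very accurate at $N=3$, although the $1/N$ values of the two quantities are not.

The upper bound in (\ref{Wb}) requires static data at $k=2\pi nT/c$, which Ref.~\onlinecite{Jiang} does not report. Its distance from the lower bound is controlled by the decay of $\chi(k,0)$ beyond $k=q$. Suppose that $[F(k^2)-F(0)]/k^{2-s}$ does not fall below its value at $k=q$ for any $k>q$, with $0\le s<1$. The $n$th terms of the two sums then differ by at most $\theta^2[(\pi|n|/2)^s-1]/(2\pi n)^2$. The two bounds differ by at most
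\begin{equation}
\frac{\theta^2}{2\pi^2}\Big[\Big(\frac{\pi}{2}\Big)^s\zeta(2-s)-\zeta(2)\Big],
\end{equation}
where $\zeta$ is the Riemann function. For $s=0.04$ and $\theta=0.94$ this is $0.003$. We have not proved that $s$ can be taken as small as $\eta$, so this last number is only an illustration.

For comparison, consider a critical spin chain, where the bounds hold unchanged and $\chi$ is known exactly~\cite{Schulz}. In units $2\pi T=c=1$,
\begin{equation}
\chi(k,\omega_n)\propto\left|\frac{\Gamma\big(\eta/4+(|n|+ik)/2\big)}{\Gamma\big(1-\eta/4+(|n|+ik)/2\big)}\right|^2 .
\end{equation}
For the quantum Ising chain, $\eta=1/4$, the three members of (\ref{Wb}) are $1.052$, $1.058$ and $1.062$. The window is only 1\% wide even for this much larger $\eta$. Here $\chi(0,\omega_1)/\chi(0,0)=0.0144$ is below the single-pole value $0.0158$, so the lower bound does not hold frequency by frequency.

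The bounds are also tight for a single layer in the renormalized-classical regime~\cite{CHN}. There $\chi(0,0)$ is exponentially large, while $\chi(k,0)\simeq2N_0^2/(3\rho_sk^2)$ for $k\sim T/c$, with $N_0$ the sublattice magnetization and $\rho_s$ the spin stiffness. To leading order in $T/\rho_s$, both sides of (\ref{Wb}) then reduce to the spin-wave result $S(0)-T\chi(0,0)=N_0^2c^2/(18\rho_sT)$.

In summary, we have replaced the approximate $1/N$ relation between the structure factor and the static susceptibility of a quantum-critical antiferromagnet by the exact two-sided inequality (\ref{main}). It ties together the universal ratios $W$ and $m$ at finite $N$, and shows that the single-pole scaling function is a lower bound. Applied to existing QMC data, it gives $m\le0.941(1)$ and $Q\le1.64(3)$ for $N=3$. The results concern the relativistic scaling limit, whose existence for the lattice model we have assumed. They do not determine $m$ without one measured input, and they leave open the calculation of $\chi_u$ at finite $N$.

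\end{document}
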